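\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}

\title{Positive Cones, Order Isomorphisms, and the Reconstruction of
Deformation Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\axiom}[1]{\textbf{#1}}
\newcommand{\im}{{\mathrm i}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\id}{{\mathsf{id}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
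\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We show that deformation quantization can be recovered from positivity.
On an arbitrary Poisson manifold, every unital linear order isomorphism
between Hermitian star product algebras is a Jordan isomorphism. Hence on
a connected symplectic manifold the cone of positive elements determines
the star product, to all orders, up to passing to the opposite product.
For a strict quantization of a compact connected symplectic manifold, the
$C^*$-norms modulo $O(\hbar^\infty)$ do the same. We then prove a converse
in which neither a product nor a bracket is given. Consider a formal
deformation of the cone of non-negative functions which has enough ground
states and for which $f \mapsto 1/f$ deforms to a local, homogeneous,
order-reversing map. Near each point of an open dense set, this map is
either of an explicit classical type, or it is the inverse for a Hermitian
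star product quantizing a nowhere vanishing Poisson structure. The Jacobi
identity, associativity, and the factor $\im$ in the commutation relations
are then consequences of the order.
\end{abstract}

\tableofcontents

\section{Introduction and motivation}

Deformation quantization \cite{BFFLS} starts with a Poisson bracket and
asks for an associative product. Positivity enters afterwards: since
$\RR[[\lambda]]$ is an ordered ring, a Hermitian star product has positive
functionals \cite{BoW} and positive elements. Bursztyn and Waldmann
\cite{BW01} built Rieffel induction and Morita equivalence on these
notions. They asked how much more of $C^*$-algebra theory survives in this
setting, and how the formal theory is related to strict quantization.
Since then, Hermitian star products have been shown to be completely
positive deformations \cite{BW05}, and star products have been classified
up to Morita equivalence \cite{BW02,BDW}. In all of this work the product
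is given and the order is derived from it. Here we go in the other
direction, and show that the order determines the product and can even be
used to construct it.

Both problems have a long history for operator algebras. By Kadison's
theorems \cite{Kad51,Kad52}, the order or the norm of a $C^*$-algebra
determines its Jordan product. The Koecher--Vinberg theorem, see
\cite{FK}, characterizes the cones of Euclidean Jordan algebras. Walsh
\cite{Wal} characterized the same cones by the existence of an
order-reversing bijection of degree $-1$. His theorem was extended to
infinite dimensions in \cite{LRW}, and to all unital JB-algebras by
Roelands and Tiersma \cite{RT}. To get from a Jordan algebra to a complex
associative algebra one needs further data, such as an orientation
\cite{Con,AS}, a compatible bracket \cite{Lan}, or a matrix ordering
\cite{Tie}.

These theorems concern Archimedean orders and do not apply to star
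products. The order unit seminorm of a star product algebra sees only the
classical limit. There are no spectral projections, and a positive element
need not have a square root. All the quantum information lies in the
infinitesimal shape of the boundary of the cone. We read it off from
\emph{ground states}, that is, from pairs of a positive functional
$\omega$ and a positive element $a$ with $\omega(a) = 0$. In one respect
the result is stronger than its Archimedean counterpart: locally, the
complex associative product appears without any further data.

\medskip

The contents of the paper are as follows.

In Section~\ref{VacSec} we construct a large family of positive
functionals for an arbitrary Hermitian star product. We use them to single
out a class of cones which contains the two cones $\A^+$ and $\A^{++}$ of
\cite{BW01}.

Section~\ref{IsoSec} contains the first main result,
Theorem~\ref{KadisonThm}. A unital $\RR[[\lambda]]$-linear bijection which
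identifies two such cones is a Jordan isomorphism. The Poisson structures
are arbitrary, and the map is not assumed to be local, continuous, or
completely positive. In the connected symplectic case it is an isomorphism
or an anti-isomorphism.

In Section~\ref{StrictSec} we apply this to strict quantizations of
compact symplectic manifolds. The asymptotics of the $C^*$-norms determine
the star product up to its opposite (Theorem~\ref{NormThm}).

In Section~\ref{ConeSec} we discard the product and formulate axioms for a
deformed order. In Section~\ref{JordanSec} we derive the Jordan identity
from them. Section~\ref{RecSec} contains the second main result,
Theorem~\ref{MainThm}: locally on an open dense set, such an order is
either of classical type or comes with a canonical Poisson structure and
Hermitian star product, unique up to reversing the product.

Section~\ref{OutlookSec} describes the limits of these results.
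Appendix~\ref{NormalApp} proves a local normal form for star products.
Appendix~\ref{JordanApp} derives the algebraic facts we need from
Zelmanov's classification of Jordan division algebras \cite{Zel}.

\smallskip

\begin{small}
Notation: Manifolds are second countable and of positive dimension. We
write $\V = \V(M) = C^\infty(M,\RR)[[\lambda]]$. The subscript $0$ denotes
the classical limit, and $\V_+$ is the set of $a \in \V$ with $a_0 > 0$
everywhere. The \emph{leading term} of a non-zero series is its first
non-zero coefficient. A series in $\RR[[\lambda]]$ is positive if its
leading term is. A formal (bi)differential operator is a power series of
(bi)differential operators, each of finite order. An \emph{equivalence} is
a real formal differential operator $E = \id + O(\lambda)$ with $E1 = 1$.
\end{small}

\section{Star products, vacuum functionals and admissible cones}
\label{VacSec}

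By a star product we mean an associative formal bidifferential product
$\star$ on $\A = C^\infty(M,\CC)[[\lambda]]$ which has unit $1$ and
deforms the pointwise product. Its Poisson bracket, given by
$[f,g] = \im\lambda\{f,g\} + O(\lambda^2)$, may be degenerate or zero. It
is Hermitian if $\cc{f \star g} = \cc g \star \cc f$. In this case
\[
  f \circ g = L_f g = \tfrac12 (f \star g + g \star f)
\]
is a product on $\V$. Solving order by order, one sees that every
$a \in \V_+$ has a $\star$-inverse and a $\star$-square root in $\V_+$.

\begin{definition}
A normal chart at $x \in M$ consists of coordinates
$(q_1,\dots,q_r,p_1,\dots,p_r,z)$ centred at $x$, integers
$1 \le m_1 \le \dots \le m_r$, and an equivalence $E$ on the chart which
transforms $\star$ into the Weyl--Moyal product with
$[q_\alpha,p_\alpha] = \im\lambda^{m_\alpha}$, all other commutators of
coordinates being zero. We allow $r = 0$. A point is regular if there is a
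normal chart at it.
\end{definition}

The regular points of a Hermitian star product are dense, see
Lemma~\ref{NormalLem}. Fix a normal chart at $x$ and numbers
$t_\alpha \in \CC$ with positive real part. Put
\[
  w_\alpha = q_\alpha + \im t_\alpha p_\alpha, \qquad
  c_\alpha = [w_\alpha,\cc w_\alpha]
           = 2\lambda^{m_\alpha}\,\mathrm{Re}\,t_\alpha, \qquad
  W = \exp\Big(\tfrac12 \sum_\alpha c_\alpha
      \partial_{w_\alpha}\partial_{\cc w_\alpha}\Big).
\]
We call $\omega(f) = (WEf)(x)$ a \emph{vacuum functional} at $x$. Its
classical limit is $\delta_x$. The operator $W$ transforms the Weyl--Moyal
product into the Wick product, so that, as in \cite{BoW},
\begin{equation}
\label{Wick}
  \omega(\cc f \star f) = \sum_\gamma \frac{c^\gamma}{\gamma!}
  \big|(\partial_{\cc w}^\gamma WEf)(x)\big|^2 \ge 0 .
\end{equation}
Let $\mathcal J_\omega = \{v \in \A \mid \omega(\cc v \star v) = 0\}$ be
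the Gel'fand ideal, which is a left ideal. Let $\mathfrak m_x^2$ be the
space of real functions vanishing at $x$ together with their first
derivatives.

\begin{lemma}
\label{SpanLem}
Let $x$ be regular. The functions $|v_0|^2$, where $\omega$ is a vacuum
functional at $x$ and $v \in \mathcal J_\omega$, span $\mathfrak m_x^2$.
\end{lemma}
\begin{proof}
The classical limits of the elements of $\mathcal J_\omega$ form an ideal
$I_\omega$ of functions vanishing at $x$. Let $\chi$ be a cut-off function
in the chart, equal to $1$ near $x$. By (\ref{Wick}), $I_\omega$ contains
$\chi w_\alpha$, $\chi z_l$, and all functions vanishing near $x$. By
polarization, the complex span of the $|v_0|^2$ is the sum of the ideals
$\cc{I_\omega} I_\omega$. As the $t_\alpha$ vary, the products
$\cc w_\alpha w_\beta$, $\cc w_\alpha z_l$ and $z_l z_{l'}$ span all
quadratic forms. Now use Taylor's formula and take real parts.
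\end{proof}

\begin{definition}
A subset $K \subseteq \V$ is an admissible cone for $\star$ if
$\cc f \star f \in K$ and $\cc f \star K \star f \subseteq K$ for all
$f \in \A$, and every vacuum functional is non-negative on $K$.
\end{definition}

The cone $\A^{++}$ of positive combinations of squares is admissible. So
is the cone $\A^+$ of elements on which all positive functionals are
non-negative, see \cite[Sect.~2]{BW01}. For every admissible cone we have
$\V_+ \subseteq K$. Moreover $a_0 \ge 0$ for $a \in K$, since the regular
points are dense.

\section{Order isomorphisms of star product algebras}
\label{IsoSec}

We shall repeatedly use the following elementary fact. If
$\alpha \in \RR[[\lambda]]$ and $t\alpha + O(t^2) \ge 0$ for all
$t = \pm\lambda^N$, then $\alpha = 0$. It shows that an infinitesimal
symmetry $D$ of a cone satisfies $\omega(Da) = 0$ whenever $\omega$ and
$a$ are positive and $\omega(a) = 0$. This is the formal version of the
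tangency condition for order derivations \cite{Con,EH}.

\begin{lemma}
\label{DivLem}
Let $D: \V \to \V$ be $\RR[[\lambda]]$-linear with $D1 = 0$. Assume that
$\omega(D(\cc v \star v)) = 0$ for all vacuum functionals $\omega$ and all
$v \in \mathcal J_\omega$. Then $X = D_0$ is a vector field. In every
normal chart at $x$ with $r \ge 1$ it satisfies
\begin{equation}
\label{Div}
  \big(\partial_{q_1}(Xq_1) + \partial_{p_1}(Xp_1)\big)(x) = 0 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{SpanLem}, $\delta_x \circ D_0$ vanishes on $\mathfrak m_x^2$
for regular $x$. So the Leibniz rule for $D_0$ holds on a dense set, and
hence everywhere.

Write $q,p,m$ for $q_1,p_1,m_1$ and take $t = t_1 > 0$. Put
$v = E^{-1}(\chi w_1)$ and $h_t = q^2 + t^2p^2$. Then
\[
  E(\cc v \star v) = \chi^2 h_t + \lambda^m g_t + O(\lambda^{m+1}),
  \qquad
  \omega \circ E^{-1}
  = \delta_x + \lambda^m \delta_x \circ \Delta + O(\lambda^{m+1}).
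\]
Here $g_t$ is constant near $x$, and $\Delta$ is the sum of
$\frac14(t\partial_q^2 + t^{-1}\partial_p^2)$ and an operator in the other
variables. On functions with compact support in the chart write
$EDE^{-1} = \sum_l \lambda^l \widetilde D_l$. The coefficient of
$\lambda^m$ in $\omega(D(\cc v \star v)) = 0$ gives
\[
  \widetilde D_m(\chi^2 h_t)(x) + \Delta(Xh_t)(x) = 0 .
\]
The first term has the form $\alpha + \beta t^2$ with constants $\alpha$
and $\beta$. The second is $t$ times the left side of (\ref{Div}). Since
$t > 0$ is arbitrary, (\ref{Div}) follows.
\end{proof}

We can now prove the analogue of Kadison's theorem.

\begin{theorem}
\label{KadisonThm}
Let $\star$ and $\star'$ be Hermitian star products on $M$ and $M'$ with
admissible cones $K$ and $K'$. Let $T: \V(M) \to \V(M')$ be an
$\RR[[\lambda]]$-linear bijection with $T(K) = K'$. Then
\[
  T(a) = u \star' J(a) \star' u ,
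\]
where $u \in \V_+(M')$, and $J$ is the pull-back by a diffeomorphism
followed by an equivalence and intertwines the symmetrized products. On
every connected open subset of $M$ on which the Poisson tensor has no
zeros, the complexification of $J$ is multiplicative or
anti-multiplicative.
\end{theorem}
\begin{proof}
\emph{The classical limit.} The map $T_0$ is bijective and sends strictly
positive functions to non-negative ones. Applying this to
$f + \varepsilon$, we see that $T_0$ preserves non-negativity, and so does
$T_0^{-1}$. Each $\delta_y \circ T_0$ is thus a non-zero positive
functional, so $T_0 1 > 0$ by the Cauchy--Schwarz inequality. Write
$T1 = u \star' u$. Multiplying on both sides by the inverse of $u$, we may
assume $T1 = 1$. The Cauchy--Schwarz inequality then gives
$T_0(f^2) \ge (T_0 f)^2$, and the same inequality for $T_0^{-1}$ gives the
reverse one. So $T_0$ is an algebra isomorphism, hence the pull-back by a
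diffeomorphism. We may assume $M' = M$ and $T_0 = \id$.

\emph{The Jordan product.} Define
\[
  f \bullet g = \tfrac12 T^{-1}(Tf \star' Tg + Tg \star' Tf).
\]
Suppose that $\bullet \ne \circ$, and write
$f \bullet g - f \circ g = \lambda^k B(f,g)$ with $S = B_0 \ne 0$. Let
$\omega$ be a vacuum functional for $\star$ and let $a = \cc v \star v$
with $v \in \mathcal J_\omega$. For $f \in \V$ and $t = \pm\lambda^N$,
\[
  T^{-1}\big((1 + tTf) \star' Ta \star' (1 + tTf)\big)
  = a + 2t\, f \bullet a + O(t^2)
\]
lies in $K$. Hence $\omega(f \bullet a) = 0$, and in the same way
$\omega(f \circ a) = 0$. So Lemma~\ref{DivLem} applies to
$D = B(f,\cdot)$. In particular $S$ is a symmetric bivector field.

Let $x$ be regular with $r \ge 1$. Taking $f = q_1^2$ near $x$ in
(\ref{Div}) gives $S_x(dq_1,dq_1) = 0$. Let $y$ be a linear form in the
coordinates other than $q_1$ and $p_1$. The exponential of the derivation
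$(\im\lambda^{m_1})^{-1}[\,\cdot\,,p_1y]$ is a linear substitution with
coefficients in $\RR[\lambda]$, because $m_1$ is minimal. It preserves the
Weyl--Moyal product, fixes $p_1$, and sends $q_1$ to $q_1 + y$. The
substitution $q_1 \mapsto q_1 + sp_1$ with $s \in \RR$ also preserves this
product. Such substitutions are linear changes of coordinates combined
with equivalences, so $q_1 + sp_1 + y$ is the first coordinate of another
normal chart at $x$. The quadratic form $S_x$ therefore vanishes on an
affine hyperplane which misses the origin, and $S_x = 0$.

Let $x$ be regular with $r = 0$. Then $\omega$ is multiplicative. For a
real function $g$ and $f = g - \omega(g)$ we have $f \bullet f \in K$, so
\[
  0 \le \omega(f \bullet f) = \lambda^k S_x(dg,dg) + O(\lambda^{k+1}).
\]

In both cases $S_x$ is positive semi-definite, and by density this holds
at all points. Replacing $T$ by $T^{-1}$ replaces $S$ by $-S$. Thus
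$S = 0$, a contradiction.

\emph{Locality.} We now know that $T = \sum_l \lambda^l T_l$ intertwines
two formal bidifferential products. Suppose that $T_1,\dots,T_{l-1}$ are
differential operators. Then $T_l(fg) - fT_lg - gT_lf$ is bidifferential.
So the commutators of $T_l$ with multiplication operators are differential
operators of bounded order, and $T_l$ is a differential operator. Hence
$T$ is an equivalence, and it transports $\star'$ to a star product with
the same symmetrization as $\star$. The last assertion follows from
Lemma~\ref{CommLem}\,(iii), with $k = 2$.
\end{proof}

A $^*$-isomorphism or $^*$-anti-isomorphism preserves $\A^+$. We therefore
obtain the following.

\begin{corollary}
Let $\A$ and $\mathcal B$ be Hermitian star product algebras on connected
symplectic manifolds. Their Hermitian parts, ordered by $\A^+$ and
$\mathcal B^+$, are isomorphic as ordered $\RR[[\lambda]]$-modules if and
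only if $\A$ is $^*$-isomorphic to $\mathcal B$ or to
$\mathcal B^{\mathrm{op}}$.
\end{corollary}

In particular the ordered module determines the characteristic class and
the formal Morita class, up to diffeomorphisms and passing to the opposite
algebra.

\section{Formal versus $C^*$-algebraic positivity}
\label{StrictSec}

Let $M$ be a compact symplectic manifold of dimension $2n$ with a
Hermitian star product $\star = \sum_r \lambda^r C_r$. We consider strict
quantizations of infinite order, see \cite{Haw}, and use only the
following properties. For $\hbar$ in a subset of $(0,1]$ accumulating at
$0$, we have unital $C^*$-algebras $A_\hbar$ and unital $^*$-linear maps
$\mathsf Q_\hbar: C^\infty(M,\CC) \to A_\hbar$ with
\[
  \|\mathsf Q_\hbar f\| \to \|f\|_\infty, \qquad
  \mathsf Q_\hbar f\,\mathsf Q_\hbar g
  - \sum_{r<N}\hbar^r \mathsf Q_\hbar C_r(f,g) = O(\hbar^N)
  \quad \text{for all } N.
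\]
Berezin--Toeplitz quantization is an example \cite{BMS,Sch}. By asymptotic
summation, each $a \in \A$ defines a family $\hat a$ up to
$O(\hbar^\infty)$, and $a \mapsto \hat a$ is a $^*$-homomorphism modulo
such families. Positivity in the algebras $A_\hbar$ defines the cone
\[
  K_{\mathsf Q} = \{a \in \V \mid \hat a \ge -O(\hbar^\infty)\}.
\]

\begin{proposition}
\label{StrictProp}
Every vacuum functional is the asymptotic expansion of a family of states
of the algebras $A_\hbar$. Consequently $K_{\mathsf Q}$ is admissible.
\end{proposition}
\begin{proof}
Let $\omega$ be a vacuum functional at $x$. Since $M$ is symplectic, we
have $r = n$ and all $m_\alpha = 1$. Put
$v_\alpha = E^{-1}(\chi w_\alpha)$ for $\alpha \le n$,
$v_{n+1} = 1 - \chi$, and $h = \sum_\alpha \cc v_\alpha \star v_\alpha$.
Then $h_0$ vanishes only at $x$. Let $e$ be the minimum of the spectrum of
$H = \sum_\alpha \hat v_\alpha^*\hat v_\alpha$. For a large constant $C$
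we have $C - e = \|C - H\| \to C$, so $e \to 0$. The GNS construction for
a state vanishing on $H - e$ gives a unit vector $\psi$ with
$H\psi = e\psi$.

Let $Z$ be a closed set not containing $x$. We claim that
$\hat g\psi = O(\hbar^\infty)$ for all $g \in \A$ supported in $Z$. Choose
$\delta > 0$ with $h_0 > \delta$ on $Z$. Then $h - \delta$ has a real
square root near $Z$, so $\cc g \star (h - \delta) \star g$ has the form
$\cc f \star f$. Write $[h,g] = \lambda g'$, where $g'$ is again supported
in $Z$. We obtain
\[
  (\delta - e)\|\hat g\psi\|^2
  \le \hbar\,\|\hat g\psi\|\,\|\hat g'\psi\| + O(\hbar^\infty).
\]
So if $\hat g\psi = O(\hbar^s)$ for all such $g$, then
$\hat g\psi = O(\hbar^{s+1/2})$ for all such $g$. This proves the claim.

For $\alpha \le n$ we have $[h,v_\alpha] = -c_\alpha v_\alpha$ near $x$.
By the claim,
\[
  0 \le \langle \hat v_\alpha\psi, (H - e)\hat v_\alpha\psi\rangle
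  = -2\hbar\,\mathrm{Re}\,t_\alpha\,\|\hat v_\alpha\psi\|^2
    + O(\hbar^\infty).
\]
Thus $\hat v_\alpha\psi = O(\hbar^\infty)$ for all $\alpha \le n+1$. The
classical limits of the $v_\alpha$ and $\cc v_\alpha$ generate the ideal
of $x$. Working order by order, we can therefore write any $a \in \A$ as
\[
  a = \zeta + \sum_\alpha (f_\alpha \star v_\alpha
      + \cc v_\alpha \star g_\alpha), \qquad \zeta \in \CC[[\lambda]].
\]
Then $\omega(a) = \zeta$, and $\zeta$ is also the expansion of
$\langle\psi,\hat a\psi\rangle$. In particular $\omega \ge 0$ on
$K_{\mathsf Q}$. The other conditions for admissibility are immediate.
\end{proof}

An element $a \in \V$ belongs to $K_{\mathsf Q}$ if and only if
$\|C - \hat a\| \le C + O(\hbar^\infty)$ for all large constants $C$. So a
unital bijection which preserves the norms also preserves these cones, and
Theorem~\ref{KadisonThm} yields the following result.

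\begin{theorem}
\label{NormThm}
Consider strict quantizations of infinite order of compact connected
symplectic manifolds $M$ and $M'$. Let $T: \V(M) \to \V(M')$ be an
$\RR[[\lambda]]$-linear bijection with $T1 = 1$ and
\[
  \|\widehat{Ta}\| = \|\hat a\| + O(\hbar^\infty)
  \quad \text{for all } a \in \V(M).
\]
Then $T$ extends to a $^*$-isomorphism or a $^*$-anti-isomorphism of the
star product algebras.
\end{theorem}

\section{Deformed cones, inversions and infinitesimal symmetries}
\label{ConeSec}

From now on $M$ is just a manifold. We consider a subset $K \subseteq \V$
and write $a \le b$ if $b - a \in K$. A \emph{ground pair} at $x \in M$ is
a pair $(\omega,a)$ with $a \in K$ and $\omega(a) = 0$, where
$\omega = \delta_x + O(\lambda)$ is a series of real distributions
supported at $x$ which is non-negative on $K$. We call $K$ a \emph{sharp
cone} if the following conditions hold.
\begin{description}
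\item[K1)] There is a set of $\RR[[\lambda]]$-linear functionals on $\V$
  such that $K$ consists of the elements on which all of them are
  non-negative.
\item[K2)] For $x$ in a dense subset of $M$, the Hessians at $x$ of the
  functions $a_0$, where $(\omega,a)$ runs through the ground pairs at
  $x$, span $\Sym^2 T_x^*M$.
\end{description}
By \axiom{K1}, $K$ is $\lambda$-adically closed, and $\lambda a \in K$ if
and only if $a \in K$. Since ground pairs exist at a dense set of points,
$a_0 \ge 0$ for all $a \in K$. So in a ground pair at $x$, the function
$a_0$ has a minimum at $x$.

An \emph{inversion} of $K$ is a map $j: \V_+ \to \V_+$ with the following
properties.
\begin{description}
\item[I1)] For a strictly positive function $a$ we have
  $j(a) = 1/a + \sum_{r \ge 1}\lambda^r j_r(a)$, where $j_r(a)(x)$ is a
  smooth function of a finite jet of $a$ at $x$. On $\V_+$ the map is
  given by Taylor expansion.
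\item[I2)] $j(ta) = t^{-1}j(a)$ for real numbers $t > 0$.
\item[I3)] $a \le b$ if and only if $j(b) \le j(a)$.
\end{description}
Conditions \axiom{I2} and \axiom{I3} are those of the gauge-reversing maps
in \cite{Wal,RT}. Condition \axiom{I1} is the usual locality requirement
of deformation quantization. It implies that $j$ is bijective.

\begin{proposition}
\label{ExampleProp}
For every Hermitian star product, $\A^+$ is a sharp cone and the
$\star$-inverse is an inversion of it.
\end{proposition}
\begin{proof}
\axiom{K1} holds by definition and \axiom{K2} by Lemma~\ref{SpanLem}.
Conditions \axiom{I1} and \axiom{I2} are clear. For $d = b - a$ we have,
with $\star$-inverses,
\[
  a^{-1} - b^{-1}
  = b^{-1} \star (d + d \star a^{-1} \star d) \star b^{-1}.
\]
This proves one implication in \axiom{I3}. The other follows because
inversion is an involution.
\end{proof}

\begin{remark}
Without \axiom{K2} there would be nothing to prove. Let $M$ be compact and
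let $K$ be defined by the integrals against all strictly positive
densities. Then $K$ consists of $0$ and the series with non-negative
leading term, and every map satisfying \axiom{I1} also satisfies
\axiom{I3}.
\end{remark}

Let now $K$ be a sharp cone with an inversion $j$. As in the classical
theory of symmetric cones, we look at the derivative
\[
  P(b) = -Dj(b) = b_0^{-2} + O(\lambda), \qquad b \in \V_+ .
\]
It is an invertible formal differential operator, and $P(b)K = K$. Indeed,
for $a \in K$ the elements
\[
  \lambda^{-N}\big(j(b) - j(b + \lambda^N a)\big)
  \quad \text{and} \quad
  \lambda^{-N}\big(b - j^{-1}(j(b) + \lambda^N a)\big)
\]
lie in $K$ and converge to $P(b)a$ and $P(b)^{-1}a$. Consequently every
element $G$ of the group generated by the $P(b)$ permutes the ground pairs
at $x$. It sends $(\omega,a)$ to $(c\,\omega \circ G^{-1},Ga)$, where
$c > 0$ is a normalizing constant.

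Replacing $j$ by $P(1)^{-1} \circ j$, we may assume $P(1) = \id$. We then
call $j$ \emph{normalized}. Define
\begin{equation}
\label{Prod}
  f \circ_b g = L^b_f g = \tfrac12 P(b)^{-1} D^2 j(b)(f,g).
\end{equation}
This is a commutative formal bidifferential product with classical limit
$fg/b_0$. Differentiating \axiom{I2} gives
\begin{equation}
\label{Euler}
  j(b) = P(b)b, \qquad b \circ_b f = f .
\end{equation}
For $b = 1$ we write $f \circ g = L_f g$. In the situation of
Proposition~\ref{ExampleProp} this is the symmetrized star product. In
general we know no identity for it so far except commutativity.

\begin{lemma}
\label{TangentLem}
For every ground pair $(\omega,a)$ we have $\omega(L^b_f a) = 0$ and
$\omega\big((L^b_f)^2 a\big) \ge 0$.
\end{lemma}
\begin{proof}
Put $L = L^b_f$ and $G_t = P(b)^{-1}P(b + tf)$ for $t = \pm\lambda^N$.
Taylor expansion gives
\[
  G_t = \id - 2tL + O(t^2), \qquad
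  G_t G_{-t}^{-1} = \id - 4tL + 8t^2L^2 + O(t^3).
\]
Both operators preserve $K$. Apply them to $a$, evaluate $\omega$, and let
$N$ be large.
\end{proof}

To localize, we work on \emph{boxes}, that is, on images $Q \subset M$ of
closed cubes under charts. Every smooth function on a box extends to $M$.
Let $\ft$ be the space of real formal differential operators $D$ on $Q$
with $\omega(Da) = 0$ for all ground pairs at interior points of $Q$. We
call an $\RR[[\lambda]]$-module of formal operators \emph{saturated} if it
is $\lambda$-adically closed and contains $D$ whenever it contains
$\lambda D$. The module $\ft$ is saturated.

Let $\fh = \fh(Q)$ be the smallest saturated Lie algebra of formal
differential operators on $Q$ which contains all $L^b_f$, for all
normalized inversions of $K$. Put
\[
  \fk = \{D \in \fh \mid D1 = 0\},
\]
and let $\fk_0$ be the Lie algebra of classical limits of elements of
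$\fk$. For $Q' \subseteq Q$, restriction maps $\fh(Q)$ into $\fh(Q')$.

\begin{lemma}
\label{FirstOrderLem}
For $D \in \fh$, the operator $D_0$ is the sum of a function and a vector
field, and this vector field lies in $\fk_0$. In particular $\fk_0$
consists of vector fields.
\end{lemma}
\begin{proof}
Conjugation by $G_t$ preserves $\ft$, so $[L^b_f,\ft] \subseteq \ft$. The
set of all $D \in \ft$ with $[D,\ft] \subseteq \ft$ is a saturated Lie
algebra. It contains the $L^b_f$ by Lemma~\ref{TangentLem}, so
$\fh \subseteq \ft$.

Let $D \in \ft$ and let $x$ be an interior point as in \axiom{K2}. Moving
a ground pair $(\omega,a)$ by $P(b)$ shows that
$D_0(b_0^{-2}a_0)(x) = 0$ for all $b \in \V_+$. So $\delta_x \circ D_0$
vanishes on the ideal of Taylor series generated by the functions $a_0$.
By \axiom{K2} and Nakayama's lemma this is the square of the maximal
ideal. Hence $D_0$ has order at most one at a dense set of points, and
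thus everywhere. Its vector field part is the classical limit of
$D - L_{D1} \in \fk$.
\end{proof}

\section{The Jordan identity}
\label{JordanSec}

For a finite-dimensional symmetric cone, the stabilizer of the unit is
compact and preserves the product. Here the stabilizer may be very large:
for the undeformed cone it contains all diffeomorphisms. We measure the
failure of $\fk$ to preserve $\circ$ as follows.

Let $\fb$ be the saturated module of symmetric formal bidifferential
operators $B$ on $Q$ with $B(f,\cdot) \in \fk$ for all $f$. Its classical
limits form a space $\fb_0$ of symmetric bivector fields. Operators act on
bilinear maps by
\[
  (D \cdot B)(f,g) = DB(f,g) - B(Df,g) - B(f,Dg).
\]
Since $(D \cdot B)(f,\cdot) = [D,B(f,\cdot)] - B(Df,\cdot)$, we have
\begin{equation}
\label{Action}
  \fk \cdot \fb \subseteq \fb
  \qquad \text{and} \qquad
  D \cdot {\circ} \in \fb \quad \text{for } D \in \fk .
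\end{equation}
In particular $\fb_0$ is stable under the Lie derivatives $\Lie_X$ with
$X \in \fk_0$.

We shall use a standard way of extracting principal symbols. If $\beta$ is
a bidifferential operator of total order at most $d$, with principal
symbol $\sigma_\beta(\xi,\eta)$, then for all functions $a$ and $\varphi$
\begin{equation}
\label{Symbol}
  \sum_{i=0}^d \binom di \beta\big(a(-\varphi)^{d-i},\varphi^i\big)
  = d!\; a\,\sigma_\beta(-d\varphi,d\varphi).
\end{equation}

\begin{lemma}
\label{GradLem}
Let $S$ be a symmetric bivector field such that $X_f = S(df,\cdot)$ lies
in $\fk_0$ for all $f$. Then $a\,S(d\varphi,d\varphi)X_\varphi \in \fk_0$
for all functions $a$ and $\varphi$.
\end{lemma}
\begin{proof}
Apply (\ref{Symbol}) with $d = 3$ to $\beta(f,g) = [X_f,X_g]$, whose
principal symbol is $S(\xi,\eta)\,S(\eta - \xi,\cdot)$.
\end{proof}

\begin{lemma}
\label{BoxLem}
Every non-empty open set contains a box $Q$ with coordinates $(t,y)$ such
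that the bundle $F$ spanned by the $\partial/\partial t^i$, which may be
zero, satisfies
\begin{equation}
\label{Good}
  \Gamma(F) \subseteq \fk_0, \qquad
  \fb_0 = \Gamma(\Sym^2 F), \qquad
  [\fk_0,\Gamma(F)] \subseteq \Gamma(F)
\end{equation}
on $Q$ and on every smaller box.
\end{lemma}
\begin{proof}
For $x \in Q$ let $F_x$ be the span of the vectors $S_x(\xi,\cdot)$ with
$S \in \fb_0$. This space can only grow when $Q$ shrinks, and its
dimension is lower semicontinuous in $x$. Choose $Q$ and $x$ in the given
open set so that the dimension is maximal. After shrinking $Q$, the spaces
$F_x$ form a subbundle which does not change under further shrinking. If
$F = 0$ we are done, so assume $F \ne 0$.

The vectors $S(d\varphi,d\varphi)X_\varphi$ span $F$ at each point. So
Lemma~\ref{GradLem} and a partition of unity give
$\Gamma(F) \subseteq \fk_0$.

Clearly $\fb_0 \subseteq \Gamma(\Sym^2 F)$. Let $\rho$ denote the Lie
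algebra action of endomorphisms on symmetric bivectors, so that
$\Lie_{gX} = g\Lie_X - \rho(dg \otimes X)$. For $S \in \fb_0$ and
$X \in \Gamma(F)$, apply (\ref{Symbol}) with $d = 2$ to
$\beta(f,g) = \Lie_{fX}\Lie_{gX}S$. We find that $\fb_0$ contains all
multiples by functions of
\begin{equation}
\label{Multiples}
  \big(X(\varphi) + \rho(d\varphi \otimes X)\big)\,
  \rho(d\varphi \otimes X)\,S .
\end{equation}
Given $x$, choose $S$ and $\varphi$ with $S_x(d\varphi,d\varphi) \ne 0$,
and $X$ with $X(\varphi) = 1$ at $x$. Then $\rho(d\varphi \otimes X)$ is
diagonalizable at $x$ with eigenvalues in $\{0,1,2\}$, and $S_x$ has a
non-zero component of eigenvalue $2$. So (\ref{Multiples}) does not vanish
at $x$. Thus the largest $C^\infty(Q)$-module contained in $\fb_0$ has a
non-zero space of values at every point. This module is stable under
$\Lie_X$ for $X \in \Gamma(F)$, and hence under all
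$\rho(dg \otimes X)$. As $\Sym^2 F_x$ is an irreducible
$\mathfrak{gl}(F_x)$-module, we get $\fb_0 = \Gamma(\Sym^2 F)$.

For $Z \in \fk_0$ and $X \in \Gamma(F)$ we now have
$\Lie_Z(X \otimes X) \in \Gamma(\Sym^2 F)$. Applied to the members of a
local frame, this gives $[Z,\Gamma(F)] \subseteq \Gamma(F)$. In particular
$F$ is involutive. The argument applies to every smaller box, so the
Frobenius theorem provides the coordinates.
\end{proof}

\begin{proposition}
\label{JordanProp}
On a box as in Lemma~\ref{BoxLem} there is a product
$m \in {\circ} + \lambda\fb$ for which all elements of $\fk$ are
derivations. This product satisfies the Jordan identity.
\end{proposition}
\begin{proof}
\emph{A vanishing statement.} We first show that every Lie algebra cocycle
$c: \fk_0 \to \Gamma(\Sym^2 F)$ has the form $c(X) = \Lie_X S$. This is
the usual argument with the Euler field. Write
$\partial_i = \partial/\partial t^i$ and $e = \sum_i t^i\partial_i$. A
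section of $\Sym^l F$ which is independent of $t$ is an eigenvector of
$\Lie_e$ with eigenvalue $-l$. Hence
\begin{equation}
\label{NoInv}
  \text{for } l \ge 1, \text{ no non-zero section of } \Sym^l F
  \text{ is invariant under } \Gamma(F).
\end{equation}

By the Poincar\'e lemma we can subtract a coboundary so that
$c(\partial_i) = 0$. Then $c(e)$ is independent of $t$. Subtracting the
coboundary of $-\frac12 c(e)$, we also get $c(e) = 0$. Fix $t_0$ and put
$e' = \sum_i (t^i - t_0^i)\partial_i$, so that $c(e') = 0$. Any
$X \in \Gamma(F)$ equals $[e',Y] + 2Y$, where
\[
  Y^i(t,y) = \int_0^1 X^i\big(t_0 + s(t - t_0),y\big)\,ds .
\]
Therefore $c(X) = (\Lie_{e'} + 2)\,c(Y)$, which vanishes at $t = t_0$. As
$t_0$ is arbitrary, $c = 0$ on $\Gamma(F)$. Since $\Gamma(F)$ is an ideal
of $\fk_0$, every value of $c$ is $\Gamma(F)$-invariant. So $c = 0$ by
(\ref{NoInv}).

\emph{Construction of $m$.} Suppose that $m \in {\circ} + \lambda\fb$
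satisfies $\fk \cdot m \subseteq \lambda^N\fb$. This holds for $m = \circ$
and $N = 1$, by (\ref{Action}) and because vector fields are derivations
of the pointwise product. The classical limit of $\lambda^{-N}D \cdot m$
depends only on $D_0$ and is a cocycle. It therefore equals
$\Lie_{D_0}B_0$ for some $B \in \fb$. Then $m - \lambda^N B$ satisfies the
same condition with $N + 1$ in place of $N$. In the limit we obtain
$\fk \cdot m = 0$.

\emph{The Jordan identity.} Write $m$ as juxtaposition and let
$R_f = m(f,\cdot) \in \fh$. The commutator $[R_g,R_f]$ lies in $\fk$, so
it is a derivation. Applying it to $f^2$ gives
\[
  gf^3 + 2f(f(fg)) = 3f(f^2g).
\]
This is the identity of almost Jordan rings, see \cite{HP}. Let $\Phi$ be
the symmetric four-linear polarization of $f^2f^2 - ff^3$. Then
\[
  4\Phi(f,f,f,g) = 4f^2(fg) - gf^3 - f(f^2g) - 2f(f(fg))
  = 4[R_{f^2},R_f]\,g .
\]
So $\Phi(f_1,f_2,f_3,\cdot) \in \fk$, and hence
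$\Phi(f_1,f_2,\cdot,\cdot) \in \fb$. If $\Phi$ were non-zero, its leading
term would be a non-zero section of $\Sym^4 F$. It would be invariant
under $\fk_0$, because $\Phi$ is built from $m$. This contradicts
(\ref{NoInv}). Thus $[R_{f^2},R_f] = 0$.
\end{proof}

\section{Reconstruction of the Poisson structure and the star product}
\label{RecSec}

We are ready for the converse of Proposition~\ref{ExampleProp}. The axioms
do not say at which order in $\lambda$ quantum effects appear, so Planck's
constant will be a power $\lambda^{k/2}$. If $k$ is odd, the star product
is understood as a series in $\lambda^{1/2}$.

\begin{theorem}
\label{MainThm}
Let $K$ be a sharp cone on a manifold $M$ with a normalized inversion $j$,
and let ${\circ} = \frac12 D^2j(1)$. Then every non-empty open subset of
$M$ contains a non-empty connected open set $U$ on which exactly one of
the following holds.
\begin{enumerate}
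\item[(i)] After an equivalence, $f \circ g = fg + S(df,dg)$ for a formal
  symmetric bivector field $S = O(\lambda)$.
\item[(ii)] There are a nowhere vanishing Poisson tensor $\pi$, an integer
  $k \ge 1$, and a Hermitian star product $\star$ with
  \[
    f \star g - g \star f
    = \im\lambda^{k/2}\big(\pi(df,dg) + O(\lambda)\big)
  \]
  such that every normalized inversion of $K$ is given on $U$ by the
  $\star$-inverse. The cone $K$ determines $\star$ up to passing to the
  opposite product.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a box $Q$ as in Lemma~\ref{BoxLem} and the Jordan product $m$ of
Proposition~\ref{JordanProp}. We apply Lemma~\ref{CommLem} to $m$ on the
interior of $Q$.

\emph{The classical case.} If $m$ is associative, it is equivalent to the
pointwise product, see Appendix~\ref{NormalApp}. The difference
${\circ} - m \in \lambda\fb$ is a derivation of $m$ in each argument. This
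gives (i).

Assume from now on that $m$ is not associative. Then on a connected open
subset of $Q$ we obtain an associative product
\[
  f \star g = m(f,g) + \tfrac{\mu}{2}\langle f,g\rangle, \qquad
  \mu^2 = \epsilon\lambda^k, \quad \epsilon = \pm 1 .
\]
The bracket is real and skew-symmetric, and its classical limit is a
nowhere vanishing Poisson tensor $\pi$.

\emph{We have $m = \circ$.} The leading term of the Jordan polynomial
$\kappa$ of Appendix~\ref{JordanApp} is $\epsilon\,\pi(df,dg)^2$. The
elements of $\fk$ are derivations of $m$, so those of $\fk_0$ preserve
this expression, and hence preserve $\pi$. Suppose that $aX \in \fk_0$ for
all functions $a$. Then $X \wedge \pi(da,\cdot) = 0$ for all $a$. Since
$\pi$ has rank at least two, $X$ vanishes on the domain of $\pi$. Thus
$F = 0$, $\fb = 0$ and $m = \circ$.

Replace $Q$ by a box in the domain of $\pi$, and let $U$ be its interior.
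By Lemma~\ref{BoxLem} we still have $\fb = 0$. So $\fk$ still consists of
derivations, and the same argument shows that
\begin{equation}
\label{NoModule}
  \fk_0 \text{ contains no non-zero } C^\infty(Q)\text{-module}.
\end{equation}

\emph{The product $\star$ is Hermitian.} Associativity gives
\[
  f \circ (f \circ a) = (f \circ f) \circ a
  - \tfrac{\mu^2}{4}\big\langle f,\langle f,a\rangle\big\rangle .
\]
For a ground pair $(\omega,a)$ at $x \in U$, Lemma~\ref{TangentLem} yields
\[
  -\mu^2\,\omega\big(\langle f,\langle f,a\rangle\rangle\big) \ge 0 .
\]
The classical limit of $\omega(\langle f,\langle f,a\rangle\rangle)$ is
the Hessian of $a_0$ at $x$, evaluated on the vector $\pi(df,\cdot)$. It
is non-negative, and by \axiom{K2} it is positive for suitable $x$, $f$
and $a$. Hence $\epsilon = -1$. So $\mu = \im\lambda^{k/2}$, and $\star$
is Hermitian.

\emph{The inversion is the $\star$-inverse.} Take any normalized inversion
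$j$, with its operators $P(b)$ and products $\circ_b$. Let $c$ be the
$\star$-inverse of $b \in \V_+$. It lies in $\V(Q)$, being the Jordan
inverse of $b$. Put
\[
  B(f,g) = f \circ_b g - \tfrac12(f \star c \star g + g \star c \star f).
\]
Then $B$ is symmetric, $B(b,\cdot) = 0$ by (\ref{Euler}), and
\[
  B(f,\cdot) = L^b_f - L_{f \circ c} - [L_f,L_c] \in \fh .
\]
Suppose that $B \ne 0$, with leading term $B'$. By
Lemma~\ref{FirstOrderLem}, the formula
$S(df,dg) = b_0^{-1}B'(b_0f,b_0g)$ defines a non-zero symmetric bivector
field. The vector field part of $B'(b_0f,\cdot)$ is $S(df,\cdot)$, which
therefore lies in $\fk_0$. By Lemma~\ref{GradLem} this contradicts
(\ref{NoModule}). So $B = 0$.

Let $f = b - 1$ and $b_t = 1 + tf$ for $t \in [0,1]$. Using (\ref{Prod})
and the vanishing of $B$ at $b_t$, we find
\[
  \frac{d}{dt}P(b_t)(b_t \star g \star b_t)
  = P(b_t)\big({-2}f \circ_{b_t}(b_t \star g \star b_t)
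    + f \star g \star b_t + b_t \star g \star f\big) = 0 .
\]
Since $P(1) = \id$, we get $P(b)g = c \star g \star c$. By (\ref{Euler}),
$j(b) = c$.

\emph{Uniqueness.} The $\star$-inverse determines the symmetrized product.
By Lemma~\ref{CommLem}\,(iii) it determines $\star$ up to its opposite.
Finally, for a product as in (i) a direct expansion gives
\[
  (f \circ f) \circ (f \circ f) - f \circ (f \circ (f \circ f))
  = -2S(df,df)^2 + \text{terms cubic in } S .
\]
Such a product is a Jordan product only if $S = 0$, and then $\kappa = 0$.
So (i) and (ii) exclude each other.
\end{proof}

\begin{corollary}
Suppose that the open sets of type (ii) have dense union. Then $\circ$ is
a Jordan product on all of $M$. Suppose in addition that
$H^1(M,\mathbb Z_2) = 0$, and that for each $x$ the leading term of
$\kappa$ is non-zero at $x$ on some pair of functions. Then $j$ is the
inverse for a Hermitian star product on $M$ which quantizes a nowhere
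vanishing Poisson tensor as in (ii). Moreover $u \star K \star u = K$ for
all $u \in \V_+$.
\end{corollary}
\begin{proof}
The Jordan identity extends from the dense set by continuity.
Lemma~\ref{CommLem} then gives a pair of mutually opposite associative
products near every point. They are Hermitian, because $\epsilon$ is
locally constant and equals $-1$ on a dense set. These pairs form a double
cover of $M$, which is trivial by hypothesis. The identities
$j(b) \star b = 1$ and $P(b)g = j(b) \star g \star j(b)$ extend by
continuity, and $P(b)$ preserves $K$.
\end{proof}

\section{Conclusion and further questions}
\label{OutlookSec}

In \cite{BW01} positivity is an additional structure on a star product
algebra. By Theorem~\ref{KadisonThm} it determines the algebra in the
connected symplectic case, apart from the order of the factors. By
Theorem~\ref{NormThm} the same is true of $C^*$-algebraic positivity.
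Proposition~\ref{ExampleProp} and Theorem~\ref{MainThm} together describe
Hermitian star products, locally and generically, by axioms which mention
no product. We close with the limits of these results.

First, Theorem~\ref{MainThm} makes no assertion at the remaining points.
It would be interesting to know which singularities can occur where the
leading term of $\kappa$ vanishes.

Second, the cone determines the product, but we do not claim that a sharp
cone with an inversion is equal to $\A^+$. A classification of the sharp
cones which belong to a given star product would compare the various
notions of formal and asymptotic positivity.

Third, in Section~\ref{ConeSec} the locality of the inversion is an
assumption, whereas for linear order isomorphisms it is a conclusion. We
do not know whether it can be derived from the other axioms.

Finally, all our statements are formal or hold modulo $O(\hbar^\infty)$.
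They do not address the convergence of star products.

\appendix

\section{Normal charts for Hermitian star products}
\label{NormalApp}

A symmetric bidifferential Hochschild cocycle of $C^\infty(M)$ is the
coboundary of a differential operator, see \cite{GR}. By induction on the
order, a real commutative star product is therefore equivalent to the
pointwise product. The following lemma combines this fact with a quantum
version of Weinstein's splitting theorem \cite{Wei}.

\begin{lemma}
\label{NormalLem}
For a Hermitian star product, every non-empty open set contains a regular
point.
\end{lemma}
\begin{proof}
We use induction on the dimension. If $\star$ is commutative on the open
set, we can take $r = 0$. Otherwise let $m$ be the lowest order of the
commutator there. The real bracket $(\im\lambda^m)^{-1}[\cdot,\cdot]$ has
a non-zero Poisson bracket as its classical limit. By \cite{Wei} there is
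a cube with coordinates $(q,p,y)$ on which the Poisson brackets with $q$
and $p$ are $\partial_p$ and $-\partial_q$. Integrating in $p$ order by
order, we find a real series $\tilde p = p + O(\lambda)$ with
$[q,\tilde p] = \im\lambda^m$. The four real operators
\[
  L_q, \qquad L_{\tilde p}, \qquad
  -(\im\lambda^m)^{-1}[\tilde p,\cdot\,], \qquad
  (\im\lambda^m)^{-1}[q,\cdot\,]
\]
deform $q$, $p$, $\partial_q$, $\partial_p$ and satisfy the same
commutation relations.

Suppose that they agree with $q$, $p$, $\partial_q$, $\partial_p$ modulo
$\lambda^N$. On total symbols, commutators with the latter operators are,
up to sign, the partial derivatives in $q$, $p$ and the two dual
variables. The commutation relations at order $\lambda^N$ thus say that
the four errors form a closed one-form in these variables. It has a
primitive which is polynomial in all dual variables, and hence is the
symbol of a differential operator $A$. Conjugation by
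$\id \pm \lambda^N A$ removes the errors. In the limit we obtain an
operator $E$ which conjugates the four operators to $q$, $p$,
$\partial_q$, $\partial_p$. The series $E1$ depends only on $y$, so we can
divide by it and assume $E1 = 1$.

For the transformed product, left and right multiplication by $q$ and $p$
are those of the Weyl--Moyal product, and $\partial_q$, $\partial_p$ are
derivations. So the functions of $y$ form a subalgebra, which is a
Hermitian star product algebra with commutators of order at least $m$. On
functions polynomial in $(q,p)$, the transformed product is the tensor
product of the Weyl--Moyal product with this one. Both are formal
bidifferential operators, so they agree on all functions. Now apply the
induction hypothesis in the variables $y$.
\end{proof}

\section{Recovering commutators from a Jordan product}
\label{JordanApp}

In a Jordan algebra put $U_a = 2L_a^2 - L_{a \circ a}$ and
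\[
  \kappa(a,b) = 2\,a \circ U_b a - U_a(b \circ b) - U_b(a \circ a).
\]
For a symmetrized associative product we have $U_a b = aba$ and
$\kappa(a,b) = [a,b]^2$. Polarization gives a multilinear Jordan
polynomial $\kappa(a,a';b,b')$, which in that case equals
$[a,b] \circ [a',b'] + [a',b] \circ [a,b']$.

We use Zelmanov's theorem \cite{Zel}, see also \cite{McC}. Let
$\mathcal D$ be a unital Jordan algebra of characteristic zero in which
$U_a$ is bijective for every $a \ne 0$. Then $\mathcal D$ is the Jordan
algebra of a bilinear form or an Albert algebra over its centre, or a
symmetrized associative division ring, or the set of symmetric elements of
an associative division ring with involution. In the first two cases every
element is algebraic over the centre.

\begin{lemma}
\label{CommLem}
Let $\circ$ be a formal bidifferential Jordan product on $\V$ which has
unit $1$ and deforms the pointwise product.
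\begin{enumerate}
\item[(i)] If $\kappa = 0$, then $\circ$ is associative.
\item[(ii)] Otherwise write $\kappa = \lambda^k\kappa_k + O(\lambda^{k+1})$
  with $\kappa_k \ne 0$. Suppose that $\kappa_k(u,v)(x)$ is non-zero, with
  sign $\epsilon$, and let $\mu^2 = \epsilon\lambda^k$. On a connected
  neighbourhood of $x$ there is a real skew-symmetric formal
  bidifferential bracket such that
  $f \circ g + \frac{\mu}{2}\langle f,g\rangle$ is associative. Its
  classical limit is a nowhere vanishing Poisson tensor $\pi$, and
  $\kappa_k(f,g) = \epsilon\,\pi(df,dg)^2$.
\item[(iii)] On a connected open subset of this neighbourhood, every star
  product with symmetrization $\circ$ has commutator
  $\pm\mu\langle\cdot,\cdot\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the situation of (ii) put $\hat\kappa = \mu^{-2}\kappa$. Near $x$ solve
$s \circ s = \hat\kappa(u,v)$ with $s_0 > 0$. The operator $L_s$ has a
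formal differential inverse. Define
\begin{gather*}
  A(f) = \tfrac12 L_s^{-1}\hat\kappa(u,u;v,f), \qquad
  A'(f) = -\tfrac12 L_s^{-1}\hat\kappa(v,v;u,f), \\
  \langle f,g\rangle
  = L_s^{-1}\big(\hat\kappa(u,f;v,g) + A'(f) \circ A(g)\big).
\end{gather*}
Suppose that a skew-symmetric bracket $\beta$ satisfies $\beta(u,v) = s$
and
\begin{equation}
\label{Square}
  \hat\kappa(a,a';b,b')
  = \beta(a,b) \circ \beta(a',b') + \beta(a',b) \circ \beta(a,b').
\end{equation}
Then successively $\beta(u,\cdot) = A$, $\beta(v,\cdot) = A'$, and
$\beta = \langle\cdot,\cdot\rangle$. For a star product as in (iii), the
bracket $\beta = \mu^{-1}[\cdot,\cdot]$ satisfies (\ref{Square}). Hence
$\beta(u,v) \circ \beta(u,v) = s \circ s$, so $\beta(u,v) = \pm s$. This
proves (iii).

The remaining identities can be checked on Taylor series at each point.
Let $\mathbb K$ be the fraction field of the ring of real Taylor series at
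a point. The product extends to $\mathcal D = \mathbb K((\lambda))$. It
remains a Jordan product, because the linearized Jordan identity says that
certain multidifferential operators have zero coefficients. For $a \ne 0$
the leading term of $U_a$ is multiplication by a non-zero element of
$\mathbb K$. So Zelmanov's theorem applies. If $\mathcal D$ is
associative, then $\kappa$ vanishes on it. There is then nothing to check
for (i), and this case does not occur in (ii). Assume therefore that some
derivation $[L_a,L_b]$ is non-zero.

Its leading term is a non-zero derivation $X$ of $\mathbb K$, which
annihilates the leading terms of all central elements. If
$f \in \mathbb K$ is algebraic over the centre of $\mathcal D$, then
taking leading terms shows that it is algebraic over $\ker X$, and so
$Xf = 0$. This excludes the first two cases of Zelmanov's theorem. Hence
$\mathcal D$ is the set of symmetric elements of an associative ring $R$
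with involution and without nilpotent elements. (For a symmetrized
division ring $\Delta$, take $R = \Delta \times \Delta^{\mathrm{op}}$ with
the exchange involution.) We may assume that $\mathcal D$ generates $R$.
Then $\kappa(a,b) = 0$ implies $[a,b] = 0$. This proves (i), and it shows
that $\RR((\lambda))$ is central in $R$.

For (ii) let $c = [u,v] \in R$, so that $c^2 = \mu^2s^2$. The map
$\delta = [c,\cdot] = 4[L_u,L_v]$ is a derivation of $\mathcal D$ with
$2s \circ \delta s = \delta(s^2) = 0$. So $c$ commutes with $s$, and
$\iota = s^{-1}c$ is a skew element with $\iota^2 = \mu^2$. Conjugation by
$\iota$ acts on $\mathcal D$ as
\[
  \theta = \mu^{-2}\,U_s^{-1}\big(L_{c^2} - \tfrac12\delta^2\big),
\]
and $\theta^2 = \id$. Now $\theta$ is a Laurent series of differential
operators over $\mathbb K$, and these series form a ring without zero
divisors. So $\theta = \pm\id$, and $\theta 1 = 1$ gives $\theta = \id$.
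Thus $\iota$ is central in $R$.

It follows that $\beta(a,b) = \iota^{-1}[a,b]$ is fixed by the involution,
and hence lies in $\mathcal D$. It satisfies (\ref{Square}) and
$\beta(u,v) = s$, so $\beta = \langle\cdot,\cdot\rangle$. In $R$ we
therefore have $ab = a \circ b + \frac{\iota}{2}\langle a,b\rangle$. As
$\mathcal D \cap \iota\mathcal D = 0$, associativity in $R$ gives the
associativity claimed in (ii). The Leibniz rule and the Jacobi identity
for the commutator pass to the classical limit $\pi$. Finally
$\pi(du,dv) = s_0 > 0$, and the formula for $\kappa_k$ follows from
(\ref{Square}).
\end{proof}

\end{document}
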